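\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Complexity and Reversibility of Quantum Motion for Almost Every Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number ${\cal M}(t)$ of harmonics of the Wigner function of a periodically kicked nonlinear oscillator in the absence of noise. Sokolov, Zhirov, Benenti and Casati inferred from numerical data and an exponential ansatz that this number grows at most linearly. The rigorous bound available so far is quadratic. We prove that ${\cal M}(t)\le t^{1+o(1)}$ as $t\to\infty$, for every kick strength and almost every choice of the phases of the unperturbed levels. The bound holds simultaneously for all initial states with a finite second moment of the excitation number. Motion reversed at time $T$ is therefore stable under rotations by angles below $T^{-1-o(1)}$. The same bound holds for the excitation number, whose exponent is shown to be attained over very long times in the semiclassical regime. We also prove that a broad incoherent mixture remains reversible at every perturbation strength until diffusion has changed its width appreciably.
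\end{abstract}

\maketitle

\section{Introduction}

A quantum system with a chaotic classical limit can be run backward far more accurately than its classical counterpart \cite{arrow}. Sokolov, Zhirov, Benenti and Casati \cite{SZBC} related this stability to the number of angular harmonics of the Wigner function. In their protocol a state $\hat\rho$ evolves for a time $T$, is rotated by $e^{-i\xi\hat n}$, where $\hat n=\hat a^\dagger\hat a$, and then evolves backward. In the number basis, the Peres fidelity of the returned state and the number of harmonics are given by
\begin{equation}\label{defs}
F(\xi;T)=\frac{\sum_{x,y}\cos[\xi(x-y)]\,|\rho_{xy}(T)|^2}{\Tr\hat\rho^2},
\qquad
{\cal M}^2(t)=\frac{\sum_{x,y}(x-y)^2|\rho_{xy}(t)|^2}{\Tr\hat\rho^2}.
\end{equation}
For the kicked quartic oscillator they concluded that ${\cal M}(t)$ eventually grows at most linearly, and that reversibility persists up to $\xi_c\approx\sqrt2/{\cal M}(T)$.

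This conclusion uses two inputs taken from simulations: the excitation grows diffusively, and its distribution is exponential. Later work extended the picture to external noise \cite{SZK} and to out-of-time-ordered correlators \cite{Wang}, without proving these inputs for the noiseless motion. As far as we know, the only rigorous bound valid at all times is the ballistic one. A kick changes $\sqrt n$ by a bounded amount, so the excitation number and ${\cal M}(t)$ are $O(t^2)$; see Ref.~\cite{Varikuti} for the kicked harmonic oscillator. The excitation does grow quadratically if all level phases coincide, so a better bound on it requires an assumption on the spectrum.

Rigorous results for related models do not fill the gap. Localization has been proved for the weakly kicked rotor \cite{Bourgain} and for a nearest-neighbor version of the rotor problem at any coupling \cite{ShiWen}. In these models the hopping range is fixed, whereas in the oscillator it grows like $\sqrt n$. Quantum diffusion has been proved for Hermitian band matrices with independent entries, first for short times \cite{EK} and then up to the Thouless time \cite{YY}. The matrix elements of a kick, however, are deterministic.

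Here we keep the kick of Ref.~\cite{SZBC}, of strength $\lambda=g_0/\sqrt\hbar$, and treat the phases acquired by the levels in one period as independent and uniform. This is the usual idealization of a nonlinear spectrum \cite{FGP}. The phases are chosen once, so the Hamiltonian is strictly periodic in time. We write $\E$ for the average over them. Our main result is the following.

\emph{For every $\lambda>0$ there is a function $\Gamma$ of the phases, with $\E\Gamma<\infty$, such that for all $t\ge1$ and all initial states}
\begin{equation}\label{main}
\langle\hat n^2\rangle_t\le t^2e^{130\sqrt{\ln t}}+43\langle\hat n^2\rangle_0+\Gamma .
\end{equation}
\emph{In particular, for almost every spectrum and every initial state with $\langle\hat n^2\rangle_0<\infty$,}
\begin{equation}\label{mainM}
{\cal M}(t)=O\big(t\,e^{65\sqrt{\ln t}}\big),\qquad
\limsup_{t\to\infty}\frac{\ln{\cal M}(t)}{\ln t}\le1 .
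\end{equation}
The numerical constants are not optimized. No ansatz, time average or semiclassical limit is involved. Two further results are a lower bound on the excitation, Eq.~(\ref{lower}), and a bound on the fidelity of mixtures which is uniform in $\xi$, Eq.~(\ref{plateau}).

The proof switches on the phases one at a time. On average, each step acts on the transition probabilities like the elimination of a node from an electrical network. We control the fluctuations by the method that Kyng and Sachdeva devised for randomized Gaussian elimination \cite{KS}. Squared Green functions also serve as conductances in Gao's proposed proof of diffusion in the three-dimensional Anderson model \cite{Gao}. There the network energy has a drift of definite sign, up to error terms. The inequality of Sec.~\ref{sec:mix} is an exact discrete counterpart of that observation.

Section~II describes the model and the classical chain associated with it. In Sec.~III we introduce the elimination of levels and show that transition probabilities stay small during it. Section~IV derives the growth laws, Sec.~V treats the fidelity, and Sec.~VI lists the results and their limits.

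\section{The Model}

\subsection{Floquet Operator}

The Hamiltonian is $\hat H^{(0)}-\sqrt\hbar\,g_0(\hat a+\hat a^\dagger)\sum_s\delta(t-s)$, where $\hat H^{(0)}$ is diagonal in the number basis, with levels
\begin{equation}
E_n=\hbar\omega_0n+\hbar^2n^2+\hbar\epsilon_n .
\end{equation}
The shifts $\epsilon_n$ are independent and uniform on $[0,2\pi)$. At large $n$ they move each level by a vanishing fraction of the level spacing. The Floquet operator is
\begin{equation}
U=ZD,\qquad D=e^{i\lambda(\hat a+\hat a^\dagger)},\qquad Z=\mathrm{diag}(z_n),\quad z_n=e^{-iE_n/\hbar}.
\end{equation}
The $z_n$ are independent and uniform on the unit circle, whatever $\omega_0$ and $\hbar$ are. Since $\hat a+\hat a^\dagger$ is a real symmetric matrix, $D_{xy}=D_{yx}$.

Below, $\Pi_V$ is the projector on a set $V$ of levels, $\|\cdot\|$ is the operator or vector norm, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Positive constants $C,c$ are absolute, while $C_\lambda$ may depend on $\lambda$.

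\subsection{Range of a Kick}

Let $w=\pm\min(\sqrt{\hat n},b)$. Since $|w_{n+1}-w_n|\le(n+1)^{-1/2}$, the operator $e^w(\hat a+\hat a^\dagger)e^{-w}$ differs from $\hat a+\hat a^\dagger$ by an operator of norm at most $4$. The Dyson series gives $\|e^wDe^{-w}\|\le e^{4\lambda}$. Letting $b\to\infty$, we obtain
\begin{equation}\label{range}
\|\Pi_{n\ge y}U^t\,\Pi_{n\le x}\|\le e^{4\lambda t+\sqrt x-\sqrt y},
\qquad
\sum_y|D_{xy}|^2e^{2|\sqrt x-\sqrt y|}\le2e^{8\lambda}.
\end{equation}
For $x,y<2N$ we have $|x-y|\le3\sqrt N|\sqrt x-\sqrt y|$. Hence, for $x<2N$ and integer $p\ge1$,
\begin{equation}\label{mom0}
\sum_{y<2N}|D_{xy}|^2|x-y|^p\le(C_\lambda\,p\sqrt N)^p .
\end{equation}

\subsection{Classical Return Probability}

The matrix $Q_{xy}=|D_{xy}|^2$ defines a Markov chain, which is the strong-noise limit of the oscillator \cite{SZK}. For $T\ge2$ put
\begin{equation}
r^2=1-1/T,\qquad \Theta=\sum_{j\ge1}r^{2j}Q^j .
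\end{equation}
Thus $\Theta_{xy}$ is the mean number of visits to $y$, starting from $x$, during a time of order $T$.

The Laguerre functions $\varphi_x(s)=e^{-s/2}L_x(s)$ form an orthonormal basis on $s>0$, and $|\varphi_x|\le1$. The characteristic function of $|x\rangle\langle x|$ at $\beta\in\mathbb C$ is $\varphi_x(|\beta|^2)$ \cite{Schwinger}. A kick multiplies it by $e^{\pm2i\lambda\,\mathrm{Re}\beta}$. Parseval's identity and integration over $\arg\beta$ give
\begin{equation}
Q_{xy}=\int_0^\infty J_0(2\lambda\sqrt s)\,\varphi_x(s)\varphi_y(s)\,ds .
\end{equation}
So $\Theta$ acts as multiplication by $r^2J_0/(1-r^2J_0)$. The modulus of this function is at most $C/(T^{-1}+\lambda^2s)$ for $\lambda^2s\le1$, and at most $C(\lambda^2s)^{-1/4}$ for $\lambda^2s\ge1$.

We also need the weight $\nu=\int_0^\sigma\varphi_x^2\,ds$. Put $g_y=\int_0^\sigma\varphi_x\varphi_y\,ds$, so that $g_x=\|g\|^2=\nu$. The Laguerre recurrence gives
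\[
\sum_y(y+1)(g_{y+1}-g_y)^2=\int_0^\sigma s\varphi_x^2\,ds\le\sigma\nu .
\]
Therefore $\nu^2\le\sum_{y\ge x}|g_y^2-g_{y+1}^2|\le2\nu\sqrt{\sigma/(x+1)}$, and
\[
\nu\le\min\big(1,\ \sigma,\ 2\sqrt{\sigma/(x+1)}\big).
\]
We integrate the bounds on the multiplier against this weight and use the Cauchy--Schwarz inequality. The result is
\begin{align}
\Theta_{xy}&\le C\big[(T/\lambda^2N)^{1/2}+(\lambda^2N)^{-1/4}\big] &&\text{for }x,y\ge N,\label{thetaN}\\
\Theta_{xy}&\le C\big[\lambda^{-2}\ln T+\lambda^{-1/2}\big] &&\text{for all }x,y.\label{theta0}
\end{align}

\section{Quantum Dynamics on the Open Levels}

\subsection{Closing a Level}

Fix a set $V$ of $N$ consecutive levels, and consider on it the matrices
\[
A=r\,\Pi_VD\,\Pi_V,\qquad K=Z\,\Pi_VD\,\Pi_V .
\]
Divide $V$ into a set $\cC$ of \emph{closed} levels and a set $\cO$ of \emph{open} ones, and define
\begin{equation}
G=A(1-Z\Pi_\cC A)^{-1}=A+AZ\Pi_\cC A+\dots
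\end{equation}
This matrix sums the amplitudes of all paths whose intermediate levels are closed. It is symmetric and does not depend on the phases of the open levels.

If $\psi$ is supported on $\cO$, then $G\psi=A(\psi+Z\Pi_\cC G\psi)$. Taking norms gives
\begin{equation}\label{ward}
\|\Pi_\cO G\psi\|^2+(1-r^2)\|\Pi_\cC G\psi\|^2\le r^2\|\psi\|^2 .
\end{equation}
Let $S$ be the restriction of $G$ to $\cO\times\cO$, and put $P_{xy}=|S_{xy}|^2$. By Eq.~(\ref{ward}), $\|S\|\le r$ and the row sums of $P$ are less than one.

Closing one more level $n$ is a rank-one change:
\begin{equation}\label{update}
G'_{xy}=G_{xy}+\zeta\,G_{xn}G_{ny},\qquad \zeta=\frac{z_n}{1-z_nG_{nn}} .
\end{equation}
The average of $\zeta$ over $z_n$ vanishes, and that of $|\zeta|^2$ is $(1-|G_{nn}|^2)^{-1}$. Consequently, for all $x,y\in V$,
\begin{equation}\label{mesh}
\E_{z_n}G'_{xy}=G_{xy},\qquad
\E_{z_n}|G'_{xy}|^2=|G_{xy}|^2+\frac{|G_{xn}|^2|G_{ny}|^2}{1-|G_{nn}|^2}.
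\end{equation}
The second formula is the star--mesh rule for eliminating a node of an electrical network.

Let $G^V$ denote the matrix with all levels closed. Then $G^V=Z^{-1}\sum_{t\ge1}r^tK^t$. The distribution of $Z$ is invariant under multiplication by a common phase, so
\begin{equation}\label{time}
\E|G^V_{xy}|^2=\sum_{t\ge1}r^{2t}\,\E|(K^t)_{xy}|^2 .
\end{equation}
For any $\cO$, the restriction of $G^V$ to $\cO$ equals $S(1-Z_\cO S)^{-1}$. When $\cO=\{x,y\}$ or $\cO=\{x\}$ this gives
\begin{equation}\label{last}
G^V_{xy}=\frac{S_{xy}}{\det(1-Z_\cO S)},\qquad |\det(1-Z_\cO S)|\ge(1-r)^2\ge(2T)^{-2}.
\end{equation}

\subsection{Closing in Random Order}

We close the levels in a uniformly random order, independent of the phases, and reveal each phase when its level is closed. After $k$ steps there are $m_k=N-k$ open levels. Sums over levels in Secs.~III and IV run over the open ones unless stated otherwise. With $\ell=\ln N$ and $N$ large, $\sum_k1/m_k\le2\ell$.

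We use the matrix Freedman inequality \cite{Tropp}. Let $Y_k$ be a martingale of Hermitian $d\times d$ matrices, with $Y_0=0$ and increments of norm at most $b$. Let $W_k$ be the sum of the conditional means of its first $k$ squared increments. Then
\[
\mathrm{Prob}\big\{\exists k:\ \|Y_k\|\ge y,\ \|W_k\|\le\sigma^2\big\}\le2d\exp\Big(-\frac{y^2}{2\sigma^2+2by/3}\Big).
\]
Call an event \emph{overwhelming} if its probability is at least $1-e^{-c\ell^2}$ for large $N$. For $d\le N$ it is therefore overwhelming that
\begin{equation}\label{freed}
\|Y_k\|\le\ell\sigma+\ell^2b\quad\text{whenever}\quad\|W_k\|\le\sigma^2 .
\end{equation}
We apply this to polynomially many martingales at once, treating real and imaginary parts separately for complex scalars.

\subsection{Transition Probabilities Remain Small}
\label{sec:small}

\emph{Suppose that $\Theta_{xy}\le\theta$ for $x,y\in V$, where $N^{-1}\le\theta\le\ell^{-21}$. Then it is overwhelming that, at every step and for all open $x,y$,}
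\begin{equation}\label{small}
P_{xy}\le\delta\equiv\ell^8\theta,\qquad \sum_yP_{xy}^2\le\gamma\equiv\ell^4\theta .
\end{equation}
The constants in this statement do not depend on $\lambda$ or $r$. We prove it together with a comparison between the quantum and the classical network.

Let $L_k=1-P_k$ on $\cO_k$, extended by zero to $V$. The matrix $L_0$ is positive definite, and the entries of $L_0^{-1}-1=\sum_{j\ge1}P_0^j$ lie in $[0,\theta]$. If $n$ is closed at step $k$, Eq.~(\ref{mesh}) says that
\[
L_k=L_{k-1}-w_kw_k^{\mathsf T}+R_k,\qquad w_k=\frac{L_{k-1}e_n}{\sqrt{(L_{k-1})_{nn}}},
\]
where $R_k$ is supported on $\cO_k\times\cO_k$ and has zero average over $z_n$. As in Ref.~\cite{KS}, we form the martingale
\begin{equation}\label{mart}
{\cal L}_k=L_0+\sum_{j\le k}R_j=L_k+\sum_{j\le k}w_jw_j^{\mathsf T}.
\end{equation}
With the notation $\tilde X=L_0^{-1/2}XL_0^{-1/2}$, the comparison to be proved is
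\begin{equation}\label{comp}
\|\tilde{\cal L}_k-1\|\le\ell^{-4}.
\end{equation}

This bound has two consequences. The first is $L_k\le{\cal L}_k\le2L_0$. For the second, fix a real function $f$ on $\cO_k$ and minimize $\langle f,{\cal L}_kf\rangle$ over its values on the closed levels. Choosing these values in reverse order of closing makes all $\langle w_j,f\rangle$ vanish, so the minimum is $\langle f,L_kf\rangle$. The same minimization applied to $L_0$ gives the Schur complement $1-P^{\rm cl}$, where
\[
P^{\rm cl}=(P_0)_{\cO\cO}+(P_0)_{\cO\cC}\,[1-(P_0)_{\cC\cC}]^{-1}(P_0)_{\cC\cO}.
\]
The entries of $P^{\rm cl}$ lie in $[0,\theta]$, and $0\le1-P^{\rm cl}\le2$. Thus Eq.~(\ref{comp}) implies $\|P_k-P^{\rm cl}\|\le2\ell^{-4}$. For nonnegative vectors $u,v$ whose sums are at most one, it follows that
\begin{equation}\label{smooth}
\langle u,P_kv\rangle\le\theta+2\ell^{-4}\|u\|\,\|v\| .
\end{equation}

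Equations (\ref{small}) and (\ref{comp}) hold at $k=0$. Stop all martingales at the first step where one of them fails. We show that it is overwhelming that they still hold at that step, so that no failure occurs. Before the stopping step, $|S_{nn}|\le1/2$ and $|\zeta|\le2$.

\emph{Step 1: the comparison.} Write $A=B\Sigma B^{\mathsf T}$, with $B$ unitary and $\Sigma\ge0$ diagonal (Takagi's factorization). Then $A$ is a block of the symmetric unitary matrix
\[
\begin{pmatrix}A&B\sqrt{1-\Sigma^2}\\ \sqrt{1-\Sigma^2}\,B^{\mathsf T}&-\Sigma\end{pmatrix}.
\]
The auxiliary levels are never closed. The enlarged $S$ evolves by Eq.~(\ref{update}) and stays unitary, by the argument leading to Eq.~(\ref{ward}). In this step only, sums include the auxiliary levels, on which we set $f=0$. Then $\langle f,Lf\rangle=\frac12\sum_{x,y}P_{xy}(f_x-f_y)^2$.

Let $n$ be the level being closed. Put $v_x=S_{xn}$ and $g=f-a$, with $a$ any real constant, and let $s=\sum_{x\ne n}|v_x|^2g_x^2$. The part of the new quadratic form that depends on $z_n$ is
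\begin{equation}\label{incr}
\mathrm{Re}\,\zeta\sum_{x,y\ne n}\bar S_{xy}v_xv_y(g_x-g_y)^2+\frac{|\zeta|^2}{2}\sum_{x,y\ne n}|v_x|^2|v_y|^2(g_x-g_y)^2 .
\end{equation}
Unitarity and symmetry give $\sum_{y\ne n}\bar S_{xy}v_y=-\bar v_xS_{nn}$ for $x\ne n$. The first sum therefore equals
\[
-2S_{nn}s-2\sum_{x,y\ne n}(g_xv_x)\bar S_{xy}(g_yv_y),
\]
which has modulus at most $4s$. The second term of Eq.~(\ref{incr}) lies in $[0,4s]$. Hence $\pm R_k\le12B_n$, where $B_n$ is the nonnegative quadratic form $\min_as$.

The choice $a=0$ gives $B_n\le\mathrm{diag}(P_{xn})_{x\in\cO}$. The bound on the entries of $L_0^{-1}-1$ then yields $\|\tilde B_n\|\le\delta+\theta\le2\delta$. The choice $a=f_n$ gives $\sum_{n\in\cO}B_n\le2L_{k-1}\le4L_0$.

If $\pm X\le B$, then $X=B^{1/2}YB^{1/2}$ with $\|Y\|\le1$, and so $X^2\le\|B\|B$. The increments $\tilde R_k$ thus have norm at most $C\delta$ and conditional mean square at most $C\delta/m_{k-1}$. By Eq.~(\ref{freed}),
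\[
\|\tilde{\cal L}_k-1\|\le C(\ell^{3/2}\sqrt\delta+\ell^2\delta)<\ell^{-4}.
\]

\emph{Step 2: single entries.} The amplitude $S_{xy}$, frozen when $x$ or $y$ is closed, is a martingale by Eq.~(\ref{mesh}). Its increments are at most $2\delta$. Its accumulated conditional variance is at most $4V_{xy}$, where
\[
V_{xy}=\sum_{j<k}\frac{(P_j^2)_{xy}}{m_j}\le2\ell\gamma .
\]
Apply Eq.~(\ref{freed}) for each of the $O(\ell)$ dyadic values of $\sigma$ between $\delta$ and $1$. Since $|A_{xy}|^2\le\theta$ and $\ell^4\delta^2\le\theta/\ell$, we obtain
\begin{equation}\label{entry}
(P_k)_{xy}\le3\theta+C\ell^2V_{xy}\le C\ell^7\theta<\delta .
\end{equation}

\emph{Step 3: rows.} Let $u$ be row $x$ of $P_k$, extended by zero. Multiply the first inequality in Eq.~(\ref{entry}) by $u_y$ and sum over $y$. The sum $\sum_yu_y(P_j^2)_{xy}$ equals $\langle u,P_jv\rangle$, where $v$ is row $x$ of $P_j$ and $\|v\|^2\le\gamma$. Equation (\ref{smooth}) gives
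\[
\|u\|^2\le C\ell^3\theta+C\ell^{-1}\sqrt\gamma\,\|u\| .
\]
Therefore $\|u\|^2\le C\ell^3\theta+C\ell^{-2}\gamma<\gamma$. This completes the proof of Eq.~(\ref{small}).

\section{Harmonics Dynamics}

We now show that a window of $N$ levels is very unlikely to be crossed in a time much shorter than $N$. Fix $\lambda$, let $N$ be large depending on $\lambda$, and take
\begin{equation}\label{window}
V=[N,2N),\qquad T=T_N=\big\lfloor Ne^{-64\sqrt\ell}\big\rfloor .
\end{equation}
By Eq.~(\ref{thetaN}), Sec.~\ref{sec:small} applies with $\theta=C_\lambda e^{-32\sqrt\ell}$.

\subsection{Mean Length of a Jump}

For an open level $x$ define
\[
\mu_p(x)=\sum_yP_{xy}|x-y|^p,\qquad Y_p=\sum_x\mu_p(x).
\]
Our aim is to bound $\mu_1(x)$ for every $x$. The martingales in this subsection are stopped when Eq.~(\ref{small}), or one of the bounds (\ref{energy}) and (\ref{jump}) below, first fails.

We begin with $Y_2/2$. When $n$ is closed, this quantity loses $\mu_2(n)$ and gains the expression (\ref{incr}), restricted to open levels, with $g_x=x-n$. The average of the gain over $z_n$ is at most
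\[
\mu_2(n)\sum_{y\ne n}\frac{P_{ny}}{1-P_{nn}}\le\mu_2(n).
\]
So $Y_2$ is a supermartingale. Since $\|S\|\le1$ and $|g|\le N$, the first sum in Eq.~(\ref{incr}) has modulus at most $2\|g^2v\|+2\|gv\|^2\le4N\sqrt{\mu_2(n)}$. The increment of $Y_2$ is thus at most $CN\sqrt{\mu_2(n)}\le CN^2$ in modulus, and its conditional mean square is at most $CN^2Y_2/m$.

Initially $Y_2\le C_\lambda N^2$, by Eq.~(\ref{mom0}). As long as
\begin{equation}\label{energy}
Y_2\le\ell^4N^2,
\end{equation}
Eq.~(\ref{freed}) bounds the martingale part of $Y_2$ by $C\ell^{7/2}N^2$. Hence it is overwhelming that Eq.~(\ref{energy}) is not violated.

Next fix $x$, put $f_y=|y-x|$, and freeze $\mu_1(x)$ when $x$ is closed. Closing $n\ne x$ changes $\mu_1(x)$ by
\begin{equation}\label{dmu}
-P_{xn}f_n+|\zeta|^2P_{xn}\sum_{y\ne n}P_{ny}f_y+2\,\mathrm{Re}\Big[\zeta S_{xn}\sum_{y\ne n}\bar S_{xy}f_yS_{yn}\Big].
\end{equation}
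Because $f_y\le f_n+|y-n|$, the average over $z_n$ is at most $2P_{xn}\sqrt{\mu_2(n)}$. Averaging over $n$ and using the Cauchy--Schwarz inequality bounds the drift by $2\sqrt{\gamma Y_2}/m$. The total drift is at most $C\ell^5\sqrt\theta\,N$. Here the smallness of the rows of $P$ converts a bound on the sum $Y_2$ into a bound for a single level.

To estimate the fluctuations, put $u_n=\sum_y\bar S_{xy}f_yS_{yn}$, so that $\sum_n|u_n|^2\le N^2$. The modulus of the expression (\ref{dmu}) is at most $9NP_{xn}+4|S_{xn}||u_n|$. It is therefore at most $C\sqrt\delta\,N$, and its conditional mean square is at most $C\delta N^2/m$. By Eq.~(\ref{freed}), the martingale part is at most $C\ell^6\sqrt\theta\,N$. The initial value is at most $C_\lambda\sqrt N$. It is thus overwhelming that, at all steps and for all open $x$,
\begin{equation}\label{jump}
\mu_1(x)\le\Lambda\equiv\ell^7\sqrt\theta\,N .
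\end{equation}

\subsection{Long Jumps}

Let $\tau$ be the first step at which Eq.~(\ref{small}) or (\ref{jump}) fails. With $a=|x-n|$ and $b=|y-n|$, the binomial theorem gives
\[
|x-y|^p\le a^p+b^p+2^p(ab^{p-1}+a^{p-1}b).
\]
Insert this into Eq.~(\ref{mesh}). The terms $a^p+b^p$ contribute at most $2\mu_p(n)$, which is exactly what $Y_p$ loses by the removal of $n$. Before $\tau$, the average increase of $Y_p$ on closing $n$ is therefore at most $2^{p+2}\Lambda\,\mu_{p-1}(n)$.

Let $y_p$ be the largest value over $k$ of the mean of $Y_p$ at step $\min(k,\tau)$. Average over $n$, sum over the steps, and use Eq.~(\ref{mom0}) for the initial value. For $1\le p\le\ell$ we find
\[
y_p\le N\Lambda^p+2^{p+3}\ell\Lambda\,y_{p-1},\qquad y_0\le N .
\]
By induction, $y_p\le N(2^{p+4}\ell\Lambda)^p$. Choose $p=\lceil\sqrt\ell\,\rceil$. For large $N$ we have $3\cdot2^{p+4}\ell\Lambda/N\le e^{-15\sqrt\ell}$, so that
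\[
y_p\,(N/3)^{-p}\le N^{-14}.
\]

Take $x,y\in V$ with $|x-y|\ge N/3$. They are the last two open levels with probability at least $N^{-2}$, independently of the phases. The matrix $S$ belonging to $\cO=\{x,y\}$ therefore satisfies
\[
\E|S_{xy}|^2\le N^2\big(N^{-14}+e^{-c\ell^2}\big).
\]
We combine this with Eqs.~(\ref{last}) and (\ref{time}). Since $r^{2t}\ge1/4$ for $t\le T$,
\begin{equation}\label{far}
\sum_{t=1}^{T}\E|(K^t)_{xy}|^2\le CN^{-8}\qquad\text{for }|x-y|\ge N/3 .
\end{equation}

\subsection{Growth of the Number of Harmonics}

We return to the full evolution. Write $\Pi_-=\Pi_{n<N}$ and $\Pi_+=\Pi_{n\ge2N}$, and define
\[
X_N=\max_{1\le t\le T_N}\|\Pi_+U^t\Pi_-\| .
\]
Split each path at its first arrival in $n\ge2N$ and at its last visit to $n<N$ before that arrival. Between these two times the path stays in $V$. The sums over the earlier and the later parts are contractions. Hence
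\[
X_N\le T\,\|\Pi_+U\Pi_-\|+T\sum_{s=0}^{T}\|\Pi_+U\Pi_VK^s\,\Pi_VU\Pi_-\| .
\]
By Eq.~(\ref{range}), the first norm is at most $C_\lambda e^{-c\sqrt N}$. With errors of the same size, the right-hand factor $\Pi_V$ can be replaced by the projector on $[N,4N/3)$, and the left-hand one by the projector on $[5N/3,2N)$. The term $s=0$ then vanishes. Bounding the other terms by Hilbert--Schmidt norms and using Eq.~(\ref{far}), we get
\begin{equation}\label{cross}
\E X_N^2\le CT^3N^2N^{-8}+C_\lambda N^4e^{-c\sqrt N}\le C_\lambda N^{-3}.
\end{equation}
For the remaining bounded values of $N$ we use $X_N\le1$, setting $X_N=0$ if $T_N=0$.

Now let $N$ run through the powers of two. Given $t$, let $J$ be the least nonnegative integer such that $T_{2^j}\ge t$ for all $j\ge J$. From Eq.~(\ref{window}), $2^{J+1}\le te^{65\sqrt{\ln t}}$ once $t$ exceeds an absolute constant. For a unit vector $\psi$ and $j\ge J$,
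\[
\|\Pi_{n\ge2^{j+1}}U^t\psi\|^2\le2\|\Pi_{n\ge2^j}\psi\|^2+2X_{2^j}^2 .
\]
Multiply by $4^{j+2}$ and sum, using $\sum_j4^j\|\Pi_{n\ge2^j}\psi\|^2\le\frac43\|\hat n\psi\|^2$. This gives
\[
\|\hat nU^t\psi\|^2\le4^{J+1}+43\|\hat n\psi\|^2+32\sum_{j\ge0}4^jX_{2^j}^2 .
\]
The last sum does not depend on $t$ or $\psi$, and its mean is finite by Eq.~(\ref{cross}). Adding an absolute constant to it to cover small $t$, we obtain Eq.~(\ref{main}) for pure states. Mixed states follow by linearity.

Finally, $(x-y)^2\le x^2+y^2$ for $x,y\ge0$. Equation (\ref{defs}) thus gives ${\cal M}^2(t)\le2\Tr[\hat\rho^2(t)\hat n^2]/\Tr\hat\rho^2$. We apply Eq.~(\ref{main}) to the initial state $\hat\rho^2(0)/\Tr\hat\rho^2$ and find
\begin{equation}\label{Mbound}
{\cal M}^2(t)\le2\Big[t^2e^{130\sqrt{\ln t}}+43\,\frac{\Tr[\hat\rho^2(0)\hat n^2]}{\Tr\hat\rho^2}+\Gamma\Big].
\end{equation}
This proves Eq.~(\ref{mainM}).

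\subsection{Quantum Diffusion in the Semiclassical Regime}

The smallness of the transition probabilities also forces the oscillator to absorb energy. \emph{For sufficiently large $\lambda$ and integers $2\le T\le\exp(\lambda^{1/50})$, the evolution of the ground state satisfies}
\begin{equation}\label{lower}
\frac1T\sum_{t=1}^{T}\E\,\big\|\Pi_{n\le T}U^t|0\rangle\big\|^2\le C\lambda^{-1/3}.
\end{equation}

To see this, take $V=[0,N)$ with $N=\lceil(\lambda T)^3\rceil$, so that $\ell\le4\lambda^{1/50}$. By Eq.~(\ref{theta0}), Sec.~\ref{sec:small} applies with $\theta=C\lambda^{-1/2}$, and then $\delta\le C\lambda^{-1/3}$. Condition on the last open set being $\{0,y\}$, which multiplies the failure probability by at most $N^2$. When Eq.~(\ref{small}) holds, the determinant in Eq.~(\ref{last}) has modulus at least $1/2$. Hence
\[
\E|G^V_{y0}|^2\le4\delta+CN^2T^4e^{-c\ell^2}\le C\lambda^{-1/3}.
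\]
Equation (\ref{time}) gives $\sum_{t\le T}\E|(K^t)_{y0}|^2\le C\lambda^{-1/3}$. By Eq.~(\ref{range}) and a telescoping sum,
\[
\|(U^t-K^t)|0\rangle\|\le2Te^{4\lambda T-\sqrt N}\qquad(t\le T),
\]
which is negligible. Summation over $y\le T$ proves Eq.~(\ref{lower}).

The excitation number thus exceeds $T$ during most of the first $T$ kicks, for $T$ far beyond any power of $\lambda$. In particular, no bound $\E\langle\hat n\rangle_t\le C(1+\lambda)^Bt^{1-\varepsilon}$ with fixed $B$ and $\varepsilon>0$ can hold for all $\lambda$ and $t$.

\section{Quantum Reversibility: the Fidelity}

\subsection{Arbitrary Initial State}

Equation (\ref{defs}) implies $1-F(\xi;T)\le\xi^2{\cal M}^2(T)/2$. Together with Eq.~(\ref{Mbound}), this shows that, for almost every spectrum and every initial state with $\langle\hat n^2\rangle_0<\infty$,
\begin{equation}\label{rev}
F(\xi_T;T)\to1\qquad\text{whenever}\qquad\xi_T\,T\,e^{65\sqrt{\ln T}}\to0 .
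\end{equation}
The ballistic bound guarantees reversibility only for $\xi\ll T^{-2}$. Equation (\ref{rev}) extends this range to the one predicted in Ref.~\cite{SZBC}, up to a factor that grows more slowly than any power of $T$.

\subsection{Incoherent Initial Mixture}
\label{sec:mix}

For broad mixtures the elimination of levels gives a bound without this factor. Let $f$ be a real diagonal Hilbert--Schmidt operator, and take $V=[0,N)$ and any $0<r<1$. Assign the weight $\eta_x=1$ to open levels and $\eta_x=1-r^2$ to closed ones. Consider
\[
{\cal D}=\frac12\sum_{x,y\in V}\eta_x\eta_y|G_{xy}|^2(f_x-f_y)^2 .
\]
Before closing $n$, put $h=|G_{nn}|^2$, $p_x=\eta_x|G_{xn}|^2$ and $s=\sum_{x\ne n}p_x(f_x-f_n)^2$, where sums now include closed levels. Equation (\ref{ward}) gives $\sum_{x\ne n}p_x\le r^2-h$.

The pairs containing $n$ contribute $s$ to ${\cal D}$ before the closing. By Eq.~(\ref{mesh}), they contribute on average $(1-r^2)s/(1-h)$ after it. The other pairs gain on average
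\[
\frac{1}{2(1-h)}\sum_{x,y\ne n}p_xp_y(f_x-f_y)^2\le\frac{r^2-h}{1-h}\,s .
\]
The two terms add up to at most $s$, so the mean of ${\cal D}$ never increases. We close all levels, use Eq.~(\ref{time}), and let $N\to\infty$. Since $K^t\to U^t$ entrywise, Fatou's lemma yields
\begin{equation}\label{exact}
(1-r^2)^2\sum_{t\ge1}r^{2(t-1)}\,\E\|[f,U^t]\|_2^2\le\|[f,D]\|_2^2 .
\end{equation}
The purely diffusive law $\E\|[f,U^t]\|_2^2=t\|[f,D]\|_2^2$ would give equality here.

The time average can be removed. The numbers $a_t=\|[f,U^t]\|_2$ satisfy $a_T\le a_t+a_{T-t}$, and so $(T+1)a_T^2\le4\sum_{t=1}^Ta_t^2$. Taking $r^2=T/(T+1)$ in Eq.~(\ref{exact}), we obtain
\begin{equation}\label{aT}
\E a_T^2\le4e(T+1)\|[f,D]\|_2^2\le22\,T\|[f,D]\|_2^2 .
\end{equation}

Now let $f=\hat\rho(0)$ be the mixture used in Ref.~\cite{SZBC}, with weights $\rho_n\propto[\Delta/(\Delta+\hbar)]^n$. Its Wigner function is proportional to $\exp[-|\alpha|^2/(\Delta+\hbar/2)]$, and a kick shifts $\alpha$ by $ig_0$. A Gaussian integral gives
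\[
\frac{\|[f,D]\|_2^2}{\|f\|_2^2}=2\big(1-e^{-g_0^2/(2\Delta+\hbar)}\big)\le\frac{2g_0^2}{2\Delta+\hbar}.
\]
We also have $a_T=\|\hat\rho(T)-\hat\rho(0)\|_2$, and the rotation leaves $\hat\rho(0)$ unchanged. Therefore
\[
1-F(\xi;T)=\frac{\|\hat\rho(T)-e^{-i\xi\hat n}\hat\rho(T)e^{i\xi\hat n}\|_2^2}{2\|f\|_2^2}\le\frac{2a_T^2}{\|f\|_2^2}.
\]
\emph{For all values of the parameters and all $T\ge1$, it follows that}
\begin{equation}\label{plateau}
\E\,\sup_\xi\,[1-F(\xi;T)]\le\frac{88\,g_0^2\,T}{2\Delta+\hbar}.
\end{equation}
When $g_0^2T\ll\Delta$, no rotation angle destroys the fidelity. A threshold in $\xi$ can appear only after the classical diffusive gain $g_0^2T$ has become comparable with the initial width $\Delta$.

\section{Summary}

We have proved that the growth exponent of the number of harmonics of a noiseless kicked oscillator is at most one, for every kick strength and almost every set of level phases. This lowers the rigorous exponent from two to the value inferred numerically in Ref.~\cite{SZBC}, and it requires no assumption on the shape of the excitation distribution. The motion is accordingly reversible for $\xi\ll T^{-1-o(1)}$. In the semiclassical regime the excitation number attains the exponent one over very long times. Broad mixtures remain reversible at all perturbation strengths up to times of order $\Delta/g_0^2$.

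Three questions are left open. The unshifted quartic spectrum belongs to a set of measure zero, and our results do not apply to it. We have not removed the factor $e^{65\sqrt{\ln t}}$ from Eq.~(\ref{mainM}). Finally, our lower bound concerns the excitation number; a matching lower bound on ${\cal M}(t)$ and the Lorentzian shape of the fidelity are not proved here.

\begin{thebibliography}{99}

\bibitem{arrow} D.~L. Shepelyansky, Physica D \textbf{8}, 208 (1983); G. Casati, B.~V. Chirikov, I. Guarneri, and D.~L. Shepelyansky, Phys. Rev. Lett. \textbf{56}, 2437 (1986).

\bibitem{SZBC} V.~V. Sokolov, O.~V. Zhirov, G. Benenti, and G. Casati, \emph{Complexity of quantum states and reversibility of quantum motion}, arXiv:0807.2902.

\bibitem{SZK} V.~V. Sokolov, O.~V. Zhirov, and Ya.~A. Kharkov, \emph{Quantum dynamics against a noisy background}, arXiv:0909.4179.

\bibitem{Wang} J. Wang, G. Benenti, G. Casati, and W.-G. Wang, \emph{Complexity of quantum motion and quantum-classical correspondence: A phase-space approach}, arXiv:1912.07043.

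\bibitem{Varikuti} N.~D. Varikuti, A. Sahu, A. Lakshminarayan, and V. Madhok, \emph{Probing dynamical sensitivity of a non-KAM system through out-of-time-order correlators}, arXiv:2306.04209.

\bibitem{Bourgain} J. Bourgain, Ann. of Math. \textbf{156}, 249 (2002).

\bibitem{ShiWen} Y. Shi and L. Wen, \emph{All coupling Anderson localization in the quantum kicked rotor model}, arXiv:2611.18320.

\bibitem{EK} L. Erd\H{o}s and A. Knowles, \emph{Quantum diffusion and eigenfunction delocalization in a random band matrix model}, arXiv:1002.1695.

\bibitem{YY} H.-T. Yau and J. Yin, \emph{Delocalization of one-dimensional random band matrices}, arXiv:2501.01718; L. Erd\H{o}s and V. Riabov, \emph{The zigzag strategy for random band matrices}, arXiv:2506.06441.

\bibitem{FGP} S. Fishman, D.~R. Grempel, and R.~E. Prange, Phys. Rev. Lett. \textbf{49}, 509 (1982).

\bibitem{KS} R. Kyng and S. Sachdeva, \emph{Approximate Gaussian elimination for Laplacians: fast, sparse, and simple}, in Proc. 57th IEEE Symposium on Foundations of Computer Science (2016), p.~573.

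\bibitem{Gao} Y. Gao, \emph{Quantum diffusion at fixed weak disorder in the three-dimensional Anderson model}, arXiv:2612.44282.

\bibitem{Schwinger} J. Schwinger, Phys. Rev. \textbf{91}, 728 (1953).

\bibitem{Tropp} J.~A. Tropp, \emph{Freedman's inequality for matrix martingales}, Electron. Commun. Probab. \textbf{16}, 262 (2011).

\end{thebibliography}

\end{document}
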